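\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[top=1.1in,bottom=1.1in,left=1in,right=1in]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
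\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\wU}{\widetilde{U}}
\newcommand{\wH}{\widetilde{H}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\LG}{LG}

\title{Hyperelliptic curves of fixed genus on very general abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hyperelliptic curves on a very general abelian surface are expected to be as mildly singular as their symmetry allows. We prove this in every genus $g\geq3$ and in all multiples of all polarisations, with the possible exception of finitely many families in each genus and their images under isogenies. The curves are immersed, and their singularities are nodes or ordinary multiple points made of Weierstrass points. The main step is a theorem of Andr\'e--Oort type. Each curve moves with the surface along a threefold in the hyperelliptic locus. We show that, in the Zariski topology, these threefolds can accumulate only to the whole locus, the locus of \'etale double coverings and the locus of \'etale Klein coverings. We also construct hyperelliptic Klein coverings of arbitrarily high genus on abelian surfaces, which answers a question of Bor\'owka, Grossi and Shatsila.
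\end{abstract}
\maketitle

\section{Introduction}

Hyperelliptic curves on a complex abelian surface correspond to rational curves on its Kummer surface, and they are rigid up to translation \cite{Pir}. Their number in the primitive class of a general $(1,d)$ polarised surface was studied by Rose \cite{Ros} and computed by Bryan, Oberdieck, Pandharipande and Yin \cite{BOPY} under a hypothesis on their singularities. Nodal examples in the primitive class were obtained in \cite{KLM}. The predicted numbers were confirmed for smooth curves in \cite{BS,BO}, and for several series of nodal curves with $d\leq15$ in \cite{BGS}.

The underlying problem is to determine the singularities of all hyperelliptic curves on a general abelian surface. The model is Chen's theorem that rational curves in the primitive class of a general K3 surface are nodal \cite{Che}; its extension to multiples of that class is a well-known open problem. For abelian surfaces, Knutsen and Lelli-Chiesa \cite{KLC} settled genus $2$ in all classes. In that case every curve is the image of a theta divisor under an isogeny. For $g\geq 3$ there are infinitely many families even up to isogeny. In this paper we determine the singularities for all but finitely many of them.

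We call an abelian surface $A$ \emph{very general} if its moduli point has transcendence degree $3$ over $\bQ$. The type of the polarisation is arbitrary. A \emph{hyperelliptic curve of genus $g$ on $A$} is an irreducible curve $D\subset A$ whose normalisation $f\colon C\to D$ is hyperelliptic of genus $g$. Its \emph{stabiliser} is $K(D)=\{a\in A: D+a=D\}$. Its \emph{reduced degree} $\delta(D)$ is the least value of $\frac12D_1^2$, where $D_1$ runs over the curves on abelian surfaces that are mapped birationally onto $D$ by an isogeny. By rigidity, the curves of bounded reduced degree are the images under isogenies of the members of finitely many families.

\begin{thm}[Thm \ref{thm:sing}]\label{intro:sing}
For every $g\geq3$ there is a number $d_0(g)$ with the following property. Let $D$ be a hyperelliptic curve of genus $g$ on a very general abelian surface, with $\delta(D)>d_0(g)$. Then
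\begin{enumerate}
\item the normalisation $f\colon C\to D$ is an immersion and all singularities of $D$ are ordinary;
\item a singular point of $D$ is a node, unless all its preimages are Weierstrass points.
\end{enumerate}
If moreover $K(D)=0$, then
\begin{enumerate}\setcounter{enumi}{2}
\item $f(x)-f(w)$ has infinite order whenever $w$ is a Weierstrass point and $x$ is not;
\item $\End(JC)\otimes\bQ=\bQ\times\bQ$.
\end{enumerate}
\end{thm}

The exception in (2) is necessary, since multiplication by $2$ identifies all the Weierstrass points. For a set of linear systems of positive density no curve is left out.

\begin{cor}[Cor \ref{cor:systems}]
Let $(A,L)$ be a very general $(1,d)$ polarised abelian surface, and suppose that all prime factors of $nd$ exceed $d_0(g)$. Then every hyperelliptic curve of genus $g$ in $|nL|$ satisfies (1)--(4). The corresponding rational curve on the Kummer K3 surface is nodal and transverse to the sixteen exceptional curves.
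\end{cor}

These statements come from a description of how the curves are distributed in the moduli space $\cH_g$ of hyperelliptic curves. When $A$ moves, $C$ sweeps out a threefold $T(D)\subset\cH_g$. For $j=2,4$ let $\cH_g^{(j)}\subset\cH_g$ be the closure of the locus of \'etale double coverings, respectively \'etale Klein coverings. It is empty unless $j$ divides $g-1$. Put $\cH_g^{(1)}=\cH_g$.

\begin{thm}[Thm \ref{thm:closure}]\label{intro:closure}
The Zariski closure of an arbitrary union of threefolds $T(D)$ is a union of finitely many such threefolds and some of the loci $\cH_g$, $\cH_g^{(2)}$, $\cH_g^{(4)}$. More precisely, $K(D)$ has order $j\in\{1,2,4\}$, and any infinite set of threefolds with the same $j$ is Zariski dense in $\cH_g^{(j)}$.
\end{thm}

Double and Klein coverings were found on $(1,4)$ polarised surfaces in \cite{BO}, and on $(1,8)$ and $(1,12)$ polarised surfaces in \cite{BGS}. By Theorem \ref{intro:closure}, being such a covering is the only special algebraic property that infinitely many families of a given genus can share. The authors of \cite{BGS} ask whether Klein coverings occur in arbitrarily high genus. The answer is positive.

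\begin{thm}[Thm \ref{thm:klein}]
Let $4\mid d$ and $h\geq2$. Every $(1,d)$ polarised abelian surface contains infinitely many pairwise non-isomorphic hyperelliptic curves of genus $4h-3$ whose stabiliser is a Klein four-group.
\end{thm}

Let us describe the method. We record the curve $C$ together with the subspace $f^*H^1(A,\bC)\subset H^1(C,\bC)$ and, when needed, the preimages of a singular point. The Zariski closure of infinitely many families is foliated by submanifolds along which this subspace is constant. The Ax--Schanuel theorem \cite{BCFN,BT} bounds the dimension of the closure from below in terms of its monodromy. This use of Ax--Schanuel follows the proofs of the geometric Zilber--Pink theorem by Baldi, Klingler and Ullmo \cite{BKU} and by Baldi and Urbanik \cite{BU}. It leaves open which closures exist. We show that a closure carries an isogeny factor of the Jacobian of some dimension $m$ with $2m-1$ moduli, the largest number allowed by a theorem of Naranjo and Pirola \cite{NP}. We then prove that for $K(D)=0$ this factor is the whole Jacobian. The outcome resembles Apisa's classification of orbit closures in hyperelliptic strata \cite{Api}, which we do not use. The proof gives no explicit value of $d_0(g)$ and says nothing about the finitely many remaining families.

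Section \ref{sec:prel} collects the tools. In Section \ref{sec:leaves} we define the parameter spaces and compute the monodromy of a single family. Section \ref{sec:max} treats factors with $2m-1$ moduli. Theorems \ref{intro:closure} and \ref{intro:sing} are proved in Sections \ref{sec:closure} and \ref{sec:sing}, and the Klein coverings are constructed in Section \ref{sec:klein}.

\section{Preliminaries}\label{sec:prel}

For a smooth hyperelliptic curve $C$ of genus $g$ with involution $\iota$, we write
\[
H=H^1(C,\bC),\qquad F=H^0(K_C)\subset H,\qquad Q=H^0(2K_C)^{\iota}.
\]
Thus $F\simeq H^0(\bP^1,\mathcal O(g-1))$ and $Q\simeq H^0(\bP^1,\mathcal O(2g-2))$. A \emph{pencil} is a two-dimensional subspace of $F$. For subspaces $E,E'\subset F$ we denote by $E\cdot E'\subset Q$ the span of the products, and by $E\circ E'$ the image of $E\otimes E'$ in $\Sym^2F$.

A subspace of $F$ is \emph{minimal} if it is not contained in $\pi^*H^0(K_{C'})$ for any map $\pi\colon C\to C'$ of degree at least $2$. Since Hurwitz spaces are of finite type over $\bQ$, minimality of a pencil is a constructible condition defined over $\bQ$.

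\subsection{Stabilisers and reduced degree}
Let $f\colon C\to D\subset A$ be a hyperelliptic curve of genus $g\geq2$. After a translation we may assume that $f$ maps a Weierstrass point to $0$, so that $f\circ\iota=-f$.

Let $A_D$ be the quotient of $JC$ by the identity component of the kernel of $JC\to A$. Then $f$ lifts to $A_D$, and every lift of $f$ through an isogeny factors through this one. If an isogeny $\varphi$ maps $D_1$ birationally onto $D_2$, then $D_2^2=\deg\varphi\cdot D_1^2$. Hence $\delta(D)$ is attained on $A_D$, and
\begin{equation}\label{eq:delta}
\delta(D)\ \text{divides}\ \tfrac12D^2,\qquad \delta(D)\geq g-1,
\end{equation}
the inequality being adjunction. Equivalently, $\delta(D)$ is the absolute value of the Pfaffian of the intersection form on $H^1(A_D,\ZZ)=f^*H^1(A,\bC)\cap H^1(C,\ZZ)$. For $g=2$ it equals $1$.

\begin{lem}\label{lem:stab}
Put $K=K(D)$, $C'=C/K$ and $D'=D/K\subset A/K$.
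\begin{enumerate}
\item The group $K$ is $0$, $\ZZ/2$ or $(\ZZ/2)^2$. If $K\neq0$, then $C$ is the normalised fibre product of $C'\to\bP^1$ with the $K$-covering $\bP^1\to\bP^1$ branched at the images of two, respectively three, Weierstrass points of $C'$.
\item The curve $D'$ is hyperelliptic with normalisation $C'$, and $K(D')=0$, $\delta(D)\leq4\delta(D')$.
\item If $K=0$, then the pencil $f^*H^0(\Omega^1_A)$ is minimal.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The group $K$ is finite and acts freely on $C$. It commutes with $\iota$, so $a=-a$ for all $a\in K$. It does not contain $\iota$, so it embeds in $\mathrm{PGL}_2(\bC)$ and has order at most $4$. The curve $C$ is the normalised fibre product of $C'$ and $C/\iota$ over $C/\langle K,\iota\rangle$. As $C\to C'$ is \'etale, the branch points of $C/\iota\to C/\langle K,\iota\rangle$ are branch points of $C'$.

(2) Only the inequality needs a proof. The curve $C$ lifts to a connected component of $A\times_{A/K}A_{D'}$, which is an \'etale covering of $A_{D'}$ of degree at most $4$. Its image lies in the preimage of a curve of self-intersection $2\delta(D')$.

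(3) If the pencil comes from $\pi\colon C\to C''$ with $\deg\pi\geq2$, then $JC\to A$ kills the Prym variety of $\pi$. So $Nf$ factors through $\pi$ for some $N>0$. Then $D\cap(D+a)$ is infinite for some non-zero $a\in A[N]$, and $a\in K$.
\end{proof}

\subsection{Deformations of hyperelliptic curves}
Let $\cM=\cM_{0,2g+2}$, with the family $y^2=x(x-1)\prod_{i=1}^{2g-1}(x-e_i)$. Its tangent space at $C$ is $Q^*$. If a pencil $V$ has base divisor $\fb$ of degree $k$ on $\bP^1$, the base point free pencil trick gives
\begin{equation}\label{eq:pencil}
V\cdot F=Q(-\fb),\qquad \dim V\cdot F=2g-1-k .
\end{equation}

We represent classes in $H$ by forms of the second kind and put $\psi(\eta_1,\eta_2)=\sum_p\Res_p(\eta_2\int\eta_1)$. Up to a constant this is the intersection form.

Consider a family of hyperelliptic curves over a disc with coordinate $t$ and central fibre $C$. Let $\partial$ be a meromorphic vector field on the total space with $\partial t=1$, holomorphic at the general point of $C$. Near $p\in C$ write $\partial=\partial_p+v_p$, where $\partial_p$ is holomorphic and $v_p$ is tangent to the fibres. The Kodaira--Spencer class is the $\iota$-invariant functional
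\begin{equation}\label{eq:KS}
\xi(q)=\sum_{p}\Res_p(v_p\,q),\qquad q\in H^0(2K_C).
\end{equation}
If $\alpha$ is a relative holomorphic $1$-form, its Gauss--Manin derivative $\nabla\alpha$ is represented by the Lie derivative $\partial\alpha$.

\begin{lem}\label{lem:residue}
Let $\eta$ be a form of the second kind on $C$. Assume that $\partial$, $\alpha\eta$ and $\partial\alpha\int\eta$ are holomorphic at the poles of $\eta$. Then $\psi(\nabla\alpha,\eta)=\xi(\alpha\eta)$. In particular this holds for all $\eta\in F$.
\end{lem}

\begin{proof}
We have $\psi(\nabla\alpha,\eta)=-\sum_p\Res_p(\partial\alpha\int\eta)$, and only the poles of $\partial$ contribute. At such a point $\partial\alpha-d(v_p\alpha)$ is holomorphic. Integration by parts turns the contribution into $\Res_p(v_p\alpha\eta)$.
\end{proof}

The next lemma is Pirola's rigidity argument \cite{Pir,NP}, applied to two forms that need not come from an abelian surface. A section or a subbundle of $H$ is \emph{flat} if it is parallel for $\nabla$.

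\begin{lem}\label{lem:rigid}
Let $C_t$ be a family of hyperelliptic curves over a disc, with linearly independent flat holomorphic forms $\alpha_t,\beta_t$. Then over some smaller disc there is a holomorphic family of maps $\pi_t\colon C_t\to C'$ onto a fixed curve, with $\alpha_t,\beta_t\in\pi_t^*H^0(K_{C'})$.
\end{lem}

\begin{proof}
Let $a,b$ be the integrals of $\alpha_t,\beta_t$ from a Weierstrass section. Their periods do not depend on $t$, so $da$ and $db$ are anti-invariant holomorphic $1$-forms on the total space. Hence $da\wedge db=\eta_t\wedge dt$ with $\eta_t$ an invariant holomorphic form on $C_t$, and so $da\wedge db=0$. Write $db=s\,da$. Then $ds\wedge da=0$, so $da=r\,ds$, and $dr\wedge ds=0$. Here $s$ and $r$ are meromorphic, and $s$ is not constant on the fibres. Near a general point $r$ is therefore a function of $s$ alone. It follows that $(s,r)$ maps all nearby fibres onto the same algebraic curve. Let $C'$ be its normalisation. The forms $r\,ds$ and $sr\,ds$ on $C'$ pull back to $\alpha_t$ and $\beta_t$, so they are holomorphic.
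\end{proof}

\subsection{Monodromy and the Ax--Schanuel theorem}
All our variations of mixed Hodge structure come from algebraic families of pointed curves, so they are admissible and graded-polarisable. If the base is singular we pass to a resolution. The \emph{monodromy group} $G$ is the identity component of the Zariski closure of the image of the fundamental group. It is defined over $\bQ$ and is unchanged by dominant base change. In the pure case $G$ is semisimple, it is normalised by the Mumford--Tate group of every fibre, and it is trivial only if the Hodge filtration is flat; see \cite{And}.

Call a polarised Hodge structure $P$ of weight one \emph{Hodge generic} if its Mumford--Tate group is $\GSp(P)$. The facts above give the following criterion.
\begin{enumerate}
\item[(M)] A non-constant variation $P$ of weight one with a Hodge generic fibre has $G=\Sp(P)$.
\end{enumerate}
Conversely, if $G=\Sp(P)$ then the very general fibre is Hodge generic. This is the case for $H$ over $\cM$, by \cite{AC}.

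\begin{thm}[{\cite[Thm 1.3]{BT}, see also \cite{BCFN}}]\label{thm:AS}
Consider a variation as above on an irreducible variety $B$, with monodromy group $G$. Let $\cL\subset B$ be a connected, simply connected complex submanifold that is Zariski dense. Then the Zariski closure of the graph of a flat frame over $\cL$, taken in the algebraic frame bundle, has dimension at least $\dim\cL+\dim G$.
\end{thm}

\begin{cor}\label{cor:AS}
In this situation, let $U$ be an algebraic subbundle that is flat along $\cL$, and let $b\in\cL$. Then $\dim B\geq\dim\cL+\dim G\cdot U_b$, where the orbit is taken in the Grassmannian.
\end{cor}

\begin{proof}
The frames obtained by parallel transport from $b$ lie in an algebraic torsor over $B$ whose structure group has identity component $G$. The graph lies in the subvariety of this torsor formed by the frames that carry $U$ to $U_b$. That subvariety has dimension at most $\dim B+\dim\operatorname{Stab}_G(U_b)$.
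\end{proof}

\section{Pencils with constant period space}\label{sec:leaves}

From now on $g\geq3$, unless stated otherwise. Let $\cG$ be the variety of pairs $(C,U)$, where $C\in\cM$ and $U\subset H$ is a four-dimensional symplectic subspace such that
\[
V:=U\cap F
\]
is a pencil. Using algebraic de Rham cohomology, we regard $\cG$ as a variety over $\bQ$. Choosing $C$, $V$ and $U$ in turn, we see that it is irreducible and
\begin{equation}\label{eq:dimG}
\dim\cG=(2g-1)+2(g-2)+2(2g-4)=3+4(2g-4).
\end{equation}

To study singular points we need a pointed version. For $n=2,3$ and distinct points $x_1,\dots,x_n\in C$, let $\wH=H^1(C,\{x_1,\dots,x_n\};\bC)$. It is an extension of $H$ by $\bC^n/\bC$, and it contains $F$. Let $\cG_n$ parametrise the tuples $(C,U,x_1,\dots,x_n,\wU)$, where $(C,U)\in\cG$ and $\wU\subset\wH$ is a subspace that contains $V$ and maps isomorphically onto $U$. The possible $\wU$ form a torsor under $\Hom(U/V,\bC^n/\bC)$. So $\cG_n$ is irreducible and
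\begin{equation}\label{eq:dimGn}
\dim\cG_2=\dim\cG+4,\qquad\dim\cG_3=\dim\cG+7 .
\end{equation}
For $n=0$ we put $\cG_0=\cG$, $\wH=H$ and $\wU=U$.

A \emph{leaf} is a small three-dimensional ball $\cL\subset\cG_n$ along which $\wU$ is flat, and such that $t\mapsto V_t$ is an open embedding of $\cL$ in the Lagrangian Grassmannian $\LG(U)$. The forgetful maps $\cG_3\to\cG_2\to\cG$ send leaves to leaves. On the tangent bundle of $\cG_n$ we have two algebraic maps
\[
\sigma\colon T\cG_n\to\Hom(\wU,\wH/\wU),\qquad \tau\colon T\cG_n\to(\Sym^2V)^* .
\]
The first is induced by $\nabla$, and the second is the restriction of the Kodaira--Spencer class.

\begin{lem}\label{lem:foliated}
Let $B\subset\cG_n$ be an irreducible subvariety in which the union of the leaves contained in $B$ is Zariski dense. There is a smooth dense open subset $B^0\subset B$ on which $\sigma$ has constant rank and $\tau|_{\ker\sigma}$ is surjective. Every point of $B^0$ lies on a leaf contained in $B$.
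\end{lem}

\begin{proof}
Let $B^0$ be a smooth open subset on whose tangent bundle $\sigma$ and $(\sigma,\tau)$ have constant rank. Locally, a flat trivialisation turns $\wU$ into a holomorphic map from $B^0$ to a Grassmannian, with differential $\sigma$. Its fibres are manifolds along which $\wU$ is flat. By Lemma \ref{lem:residue}, the differential of $t\mapsto V_t\in\LG(U)$ along a fibre is $\tau$. Some leaf contained in $B$ meets $B^0$. So $\tau|_{\ker\sigma}$ is surjective at one point, and hence everywhere. A three-dimensional slice of a fibre, transverse to $\ker\tau$, is a leaf.
\end{proof}

\begin{lem}\label{lem:dim3}
Let $B\subset\cG$ be an irreducible subvariety along which $U$ is flat and $V$ is generically minimal. Then $\dim B\leq3$.
\end{lem}

\begin{proof}
Otherwise a general point of $B$ lies on a disc along which $V\in\LG(U)$ is constant. By Lemma \ref{lem:rigid} and minimality, the curves over a smaller disc are all isomorphic. So the disc maps to a point of $\cM$. Since $U$ is flat, the disc is a point of $\cG$, a contradiction.
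\end{proof}

Now let $f\colon C\to D\subset A$ be a hyperelliptic curve on a very general surface, with $K(D)=0$. Identify $C$ with a fibre over $\cM$. Let $Z(D)\subset\cG$ be the smallest closed subvariety defined over $\Qb$ that contains $(C,f^*H^1(A,\bC))$.

Suppose that $\underline x=(x_1,\dots,x_n)$ are distinct points of $C$ whose images differ by torsion. Then $Nf$ maps them to one point $a$ for some $N>0$, and $\wU=(Nf)^*H^1(A,\{a\};\bC)$ defines a point of $\cG_n$. Let $Z(D,\underline x)$ be the smallest closed subvariety defined over $\Qb$ that contains it. It dominates $Z(D)$.

\begin{lem}\label{lem:Z}
The leaves contained in $Z(D)$, respectively $Z(D,\underline x)$, are Zariski dense in it. Along $Z(D)$ the subspace $U$ is flat and rational, and $V$ is generically minimal. The variety $Z(D)$ has dimension $3$ and determines $\delta(D)$.
\end{lem}

\begin{proof}
Spread out $(A,C,f,\underline x)$ over a smooth irreducible variety $S$ over $\Qb$, so that the given data form the fibre at a $\Qb$-generic complex point. Then $S$ dominates $Z(D,\underline x)$ and $Z(D)$, and $\wU$ is flat and rational along $S$. Since $A$ is very general, $S$ dominates a moduli space of polarised abelian surfaces. So $t\mapsto V_t\in\LG(U)$ is a submersion at a general point of $S$, and transverse slices map to leaves. Generic minimality follows from Lemma \ref{lem:stab}(3), and the dimension from Lemma \ref{lem:dim3}. Finally, the Pfaffian of $U\cap H^1(C,\ZZ)$ is constant on the smooth locus of $Z(D)$, which contains every $\Qb$-generic point.
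\end{proof}

The following proposition will provide transvections in the monodromy of any variety that contains $Z(D)$.

\begin{prop}\label{prop:mono}
The monodromy group of $H=U\oplus U^\perp$ along $Z(D)$ contains $\Sp(U)\times\{1\}$.
\end{prop}

\begin{proof}
Fix a leaf $\cL$ in the smooth locus of $Z(D)$ and trivialise $H$ along it. Let $\fg$ be the complex Lie algebra of the monodromy group. The Hodge structures on $U$ fill an open subset of the Siegel space, so $\fg$ maps onto $\fsp(U)$ by (M). Let $\fs\subset\fg$ be the simple ideal that maps isomorphically onto $\fsp(U)$. Suppose that $\fs$ acts non-trivially on $U^\perp$.

For $t\in\cL$ let $\theta_t$ act by $1$ on $F_t$ and by $-1$ on $\overline{F_t}$. It normalises $\fg$, hence $\fs$. So $\theta_t=\theta'_t+\theta''_t$, where $\theta'_t\in\fs$ and $\theta''_t$ commutes with $\fs$. On $U$ the operator $\theta''_t$ is a scalar of trace zero, so $\theta'_t$ has eigenvalues $1,1,-1,-1$ there. On the irreducible $\fsp_4$-module of highest weight $(a,b)$, with $a\geq b\geq0$, the numbers $\pm(a+b)$ are then eigenvalues of $\theta'_t$. The eigenvalues of $\theta_t$ are $\pm1$. Hence $H$ contains only trivial and standard $\fs$-modules, and the semisimple operator $\theta''_t$ vanishes on the standard isotypic part. Thus there is an $\fs$-linear injection $\varphi\colon U\to U^\perp$, and it commutes with every $\theta_t$.

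The union of the planes $V_t$ contains an open subset of $U$. So we can choose $\omega\in V_{t_0}$ that lies in no proper rational subspace of $U$. The Lagrangian planes containing $\omega$ form a line in $\LG(U)$. Along a disc of $\cL$ in this line, $\omega$ and $\varphi(\omega)$ are independent flat holomorphic forms. Let $\pi_t\colon C_t\to C'$ be given by Lemma \ref{lem:rigid}. The subspace $R=\pi_t^*H^1(C',\bC)$ is rational and contains $\omega$, so it contains $U$. Moreover $R\cap F_t=\pi_t^*H^0(K_{C'})$ is flat. Therefore $V_t=U\cap R\cap F_t$ is constant along the disc, which contradicts the definition of a leaf.
\end{proof}

\section{Factors of dimension \texorpdfstring{$m$}{m} with \texorpdfstring{$2m-1$}{2m-1} moduli}\label{sec:max}

By \cite{NP}, an $m$-dimensional factor of a hyperelliptic Jacobian depends on at most $2m-1$ moduli when $m\geq3$. We need to understand the case of equality, in the following infinitesimal form. The use of forms of the second kind in Step 2 is modelled on the description of the second fundamental form of the period map in \cite{CPT}.

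\begin{prop}\label{prop:max}
Consider a family of hyperelliptic curves of genus $g$ over a ball $Y$. Let $P\subset H$ be a flat rational Hodge substructure of dimension $2m\geq6$, and put $E=P\cap F$. Assume that at every $y\in Y$
\begin{enumerate}[(i)]
\item the subspace $E$ is minimal;
\item for some pencil $V\subset E$, the Kodaira--Spencer map $T_yY\to(V\circ E)^*$ is surjective.
\end{enumerate}
Then $m=g$.
\end{prop}

\begin{proof}
\emph{Step 1: The image $\Gamma$ of $\bP^1\to\bP(E^*)$ is a rational normal curve.}\\
Fix $y$ and write $F=E\oplus W$ with $W=F\cap P^\perp$. Since $P$ is flat, Lemma \ref{lem:residue} shows that $T_yY$ annihilates $E\cdot W$. Condition (ii) is open in $V$, so we may assume that $V=\langle\alpha,\beta\rangle$ has the same base divisor $\fb$ as $E$. Let $k=\deg\fb$. By (ii), the space $V\circ E$, of dimension $2m-1$, injects into $Q/E\cdot W$. By \eqref{eq:pencil} we have $V\cdot F=E\cdot F=Q(-\fb)$. Therefore
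\begin{equation}\label{eq:split}
Q(-\fb)=V\cdot E\oplus E\cdot W,\qquad E\cdot W=V\cdot W,\qquad \dim V\cdot W=2(g-m)-k,
\end{equation}
and $E\cdot W$ is exactly the annihilator of $T_yY$ in $Q(-\fb)$.

Let $\bC(x)$ be the function field of $C/\iota$, and let $\bK\subset\bC(x)$ be that of $\Gamma$. It is generated by $E/\alpha$ and contains $s=\beta/\alpha$. The anti-invariant meromorphic forms make up the space $\Omega=\bC(x)\alpha$. It has dimension $g-1-k$ over $\bC(s)$, and it is spanned over $\bC(s)$ by $F$. Let $M\subset\Omega$ be the $\bC(s)$-span of $W$. Since $E\cdot W=V\cdot W$, it is a $\bK$-subspace.

By \eqref{eq:split}, the kernel of $V\otimes W\to V\cdot W$ has dimension $k$. So there are $k$ linearly independent elements $w_i\in W$ with $sw_i\in W$. The elements $s\otimes w_i-1\otimes sw_i$ lie in the kernel of $\bC(s)\otimes W\to M$. They are independent over $\bC(s)$, because their leading coefficients are independent. Hence
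\[
\dim_{\bC(s)}M\leq g-m-k<\dim_{\bC(s)}\Omega .
\]
On the other hand $\bK\alpha+M$ contains $F$, so it equals $\Omega$. We conclude that
\begin{equation}\label{eq:hyperplane}
\Omega=\bK\alpha\oplus M .
\end{equation}
In particular $E\cdot E\subset\bK\alpha^2$ meets $E\cdot W\subset\alpha M$ trivially, and \eqref{eq:split} gives $E\cdot E=V\cdot E$. So the $\bC(s)$-span of $E/\alpha$ is closed under multiplication, and it equals $\bK$. As $1$ and $s$ are dependent over $\bC(s)$, we get $\deg\Gamma=[\bK:\bC(s)]\leq m-1$. Thus $\Gamma$ is a rational normal curve, and we can write
\[
E=\langle\omega,u\omega,\dots,u^{m-1}\omega\rangle,\qquad \bK=\bC(u).
\]
The curve $\Gamma$ is cut out by the kernel of $\Sym^2E\to Q$, which has constant rank. After shrinking $Y$, we may therefore choose this basis to depend holomorphically on $y$.

Let $e=[\bC(x):\bC(u)]$. If $e=1$ at some point, then $M=0$ by \eqref{eq:hyperplane}, so $W=0$ and we are done. Assume from now on that $e\geq2$ at every point.

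\smallskip
\emph{Step 2: The conjugates of $r=\omega/du$ over $\bC(u)$ are constant multiples of $r$.}\\
Fix $y$ and a general value $u_0$. Near $u_0$, let $p_1(u),\iota p_1(u),\dots,p_e(u),\iota p_e(u)$ be the points of $C$ over $u$, and put $r_i(u)=r(p_i(u))$. Fix $i\neq j$. Let $\eta\in\Omega$ be a form of the second kind with principal parts
\[
\frac{du}{r_i(u_0)(u-u_0)^2}\ \text{ at } p_i(u_0),\qquad
-\frac{du}{r_j(u_0)(u-u_0)^2}\ \text{ at } p_j(u_0),
\]
the opposite principal parts at the two conjugate points, and no other poles. In $\psi(u^l\omega,\eta)$ the residues belonging to $i$ and $j$ cancel, for $0\leq l\leq m-1$. So the component of $[\eta]$ in $P$ is orthogonal to the Lagrangian subspace $E$, and lies in $E$. Subtracting it, we may assume that $[\eta]\in P^\perp$.

Take a disc in $Y$ through $y$, with Kodaira--Spencer class $\xi$. Let $\partial$ be the meromorphic vector field with $\partial t=1$ and $\partial u=0$. It is holomorphic over $u_0$. Since $m\geq3$, the form $\omega'=(u-u_0)^2\omega$ is a section of $E$, and $\partial\omega'=(u-u_0)^2\partial\omega$. So Lemma \ref{lem:residue} applies and gives
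\[
\xi(\omega'\eta)=\psi(\nabla\omega',\eta)=0,
\]
because $\nabla\omega'\in P$. Thus $\omega'\eta\in Q(-\fb)$ is annihilated by $T_yY$. It therefore lies in $E\cdot W$, and so $\eta\in M$.

By \eqref{eq:hyperplane}, there is a non-zero $c\in\bC(x)$, independent of $u_0$, such that $\Tr_{\bC(x)/\bC(u)}(c\mu/\omega)=0$ for all $\mu\in M$. Write $c_i(u)=c(p_i(u))$ and take the principal part at $u_0$ of this identity for $\mu=\eta$. We find that
\[
\frac{c_i(u)}{r_i(u)r_i(u_0)}-\frac{c_j(u)}{r_j(u)r_j(u_0)}
\]
vanishes to order at least two at $u=u_0$. This holds for all $u_0$ in an open set. The vanishing of the value shows that $\kappa=c_i/r_i^2$ does not depend on $i$, and $\kappa\neq0$ since $c\neq0$. The expression then equals $\kappa(u)\bigl(r_i(u)/r_i(u_0)-r_j(u)/r_j(u_0)\bigr)$. The vanishing of its derivative gives $r_i'/r_i=r_j'/r_j$. The conjugates of $r$ are the functions $\pm r_i$, so the claim follows.

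\smallskip
\emph{Step 3: Conclusion.}\\
By Step 2, the extension $\bC(u,r)/\bC(u)$ is Galois, and its group acts faithfully on $r$ by roots of unity. The forms $u^lr\,du$ are defined over $\bC(u,r)$. By (i), this field is therefore the whole function field of $C$, which has degree $2e$ over $\bC(u)$. So $C$ has an automorphism that acts on $E$ by a root of unity $\zeta$ of order $2e\geq4$. It acts on $\overline E$ by $\bar\zeta\neq\zeta$. Hence, for every $y$, the subspace $E\subset P$ is an eigenspace of a rational automorphism of $P$. There are only countably many such subspaces, so $E$ is flat. This contradicts (ii).
\end{proof}

\section{Zariski closures}\label{sec:closure}

We first prove density in $\cG$, which is stronger than density in the moduli of curves.

\begin{thm}\label{thm:dense}
Let $D_i$ be hyperelliptic curves of genus $g\geq3$ with trivial stabiliser on very general abelian surfaces. If infinitely many of the threefolds $Z(D_i)$ are distinct, then their union is Zariski dense in $\cG$.
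\end{thm}

\begin{proof}
Choose an irreducible component $B$ of the closure that contains infinitely many of the threefolds. Those that it contains are dense in it. So $\dim B>3$, the pencil $V$ is generically minimal on $B$, and Lemma \ref{lem:foliated} applies. We have to show that $\dim B=\dim\cG$. Replace $B$ by an open subset of $B^0$ on which $V$ is minimal, and then by a finite \'etale covering on which all monodromy lies in the connected group $G$. Let $\fg$ be the Lie algebra of $G$.

\smallskip
\emph{Step 1: $U$ lies in a rational subvariation $P\subset H$ with monodromy group $\Sp(P)$.}\\
Work at a general point of a threefold $Z(D_i)$ that meets $B$. For $\nu\in H$ put $N_\nu=\psi(\,\cdot\,,\nu)\nu$. By Proposition \ref{prop:mono}, $\fg$ contains $N_\nu$ for every $\nu\in U$, hence for every $\nu$ in the irreducible set $GU\subset H$. These operators span an ideal $\fl$ of $\fg$, and $P=\fl H$ is the span of $GU$. The subspace $P$ is rational, since $G$ and $U$ are. It is a Hodge substructure at every point, since the Mumford--Tate groups normalise $\fl$. In particular $\psi$ is non-degenerate on $P$.

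If $0\neq z\in P$, then $\psi(z,\nu)\neq0$ for $\nu$ in a dense subset of $GU$. So $\fl z=P$, and $P$ is a simple $\fl$-module. A Lie subalgebra of $\fsp(P)$ that acts irreducibly and is generated by operators $N_\nu$ equals $\fsp(P)$, by \cite[Lemme 5.11]{Del}. Thus $G$ acts on $P$ through $\Sp(P)$. As $\fg$ has finitely many ideals, the same $P$ arises for a Zariski dense set of the threefolds. The condition $U\subset P$ is Zariski closed, so it holds on all of $B$.

Write $\dim P=2m$ and $E=P\cap F$. If $m=2$, then $U=P$ is flat along $B$, which contradicts Lemma \ref{lem:dim3}. So $m\geq3$.

\smallskip
\emph{Step 2: The map $\sigma\colon TB\to\Hom(U,P/U)$ is surjective.}\\
Choose $b\in B$ at which $P$ is Hodge generic. Let $\cL$ be a small integral manifold of $\ker\sigma$ through $b$, of dimension $\dim B-\operatorname{rk}\sigma\geq3$, and let $B_1$ be its Zariski closure. Along $\cL$ the subspace $U$ is flat but $V=U\cap E$ is not. So $P$ is non-constant on $B_1$, and its monodromy group there is $\Sp(P)$ by (M). The orbit of $U$ is open in the Grassmannian of $P$. Corollary \ref{cor:AS} gives
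\begin{equation}\label{eq:AS}
\dim B\geq\dim B_1\geq\dim\cL+4(2m-4).
\end{equation}
Hence the constant rank of $\sigma$ is $4(2m-4)$, as claimed.

\smallskip
\emph{Step 3: Conclusion.}\\
Since $V\subset E\subset V^\perp=V\oplus U^\perp$, we have $E=V\oplus V'$ with $V'=E\cap U^\perp$. So $V\circ E=\Sym^2V\oplus(V\otimes V')$. For a tangent vector $v$ with Kodaira--Spencer class $\xi$, Lemma \ref{lem:residue} gives
\[
\xi(\alpha\eta)=\psi(\sigma(v)\alpha,\eta),\qquad\alpha\in V,\ \eta\in V'.
\]
By Step 2, every functional on $V\otimes V'$ arises in this way. The vectors in $\ker\sigma$ give zero on $V\otimes V'$, and they give every functional on $\Sym^2V$ by Lemma \ref{lem:foliated}. So $TB\to(V\circ E)^*$ is surjective. The space $E$ is minimal because it contains $V$. Proposition \ref{prop:max} now gives $m=g$, and \eqref{eq:AS} becomes $\dim B\geq3+4(2g-4)=\dim\cG$.
\end{proof}

For a curve $D$ with arbitrary stabiliser, the locus $T(D)$ of the introduction is the smallest closed subvariety of $\cH_g$ defined over $\Qb$ that contains $[C]$.

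\begin{thm}\label{thm:closure}
Every $T(D)$ has dimension $3$. For $j\in\{1,2,4\}$, the union of any infinite set of threefolds $T(D)$ with $\#K(D)=j$ is Zariski dense in $\cH_g^{(j)}$.
\end{thm}

\begin{proof}
Put $h=1+(g-1)/j$. The fibre product in Lemma \ref{lem:stab}(1), taken at the first two or three branch points, defines a morphism $\rho\colon\cM_{0,2h+2}\to\cH_g$ over $\bQ$. For $j=1$ let $\rho$ be the natural map. The fibres of $\rho$ are finite, and its image is dense in $\cH_g^{(j)}$. If $h=2$, then the quotient $C'$ is a generic curve of genus $2$, so $T(D)=\cH_g^{(j)}$ and there is only one threefold. If $h\geq3$, then $T(D)$ is the closure of the image of $Z(D')$, for a suitable order of the branch points. The map $Z(D')\to\cM_{0,2h+2}$ is an immersion on leaves, so $\dim T(D)=3$. Density follows from Theorem \ref{thm:dense} in genus $h$.
\end{proof}

\section{Singularities}\label{sec:sing}

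Theorem \ref{thm:dense} already excludes cusps in all but finitely many families. Tangencies and triple points are detected on $\cG_2$ and $\cG_3$. We begin with a lemma which, when one of the two points is a Weierstrass point, is due to Poonen and Stoll \cite{PS}.

\begin{lem}\label{lem:torsion}
Let $B\to\cM$ be dominant with $B$ irreducible, and let $x_1,x_2$ be disjoint sections of the curve over $B$ such that $x_1-x_2$ is torsion. Then both are Weierstrass sections.
\end{lem}

\begin{proof}
Work at a general point of $B$, where $TB\to Q^*$ is surjective, and restrict to a disc through it. Let $\phi$ be a function on the total space with divisor $N(x_1-x_2)$, and let $\eta=d\phi/\phi$ on the central fibre. Define $\partial$ by $\partial t=1$ and $\partial\phi=0$. Near $x_1$ and $x_2$ we have $\phi=z^{\pm N}$ in suitable coordinates, so $\partial$ is holomorphic there. At any other point $v_p\eta=-\partial_p\log\phi$ is holomorphic.

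As $g\geq3$, there is a non-zero $\omega\in F$ vanishing at $x_1$ and $x_2$. Then $\eta\omega$ is holomorphic, and $\xi(\eta\omega)=0$ by \eqref{eq:KS}. This holds for all $\xi\in Q^*$, so the invariant part of $\eta\omega$ vanishes. Hence $\eta$ is invariant. Its only residues are $N$ at $x_1$ and $-N$ at $x_2$, so $\iota$ fixes both points.
\end{proof}

\begin{prop}\label{prop:marked}
Let $\cL\subset\cG_n$ be a leaf through a point at which $H$ is Hodge generic.
\begin{enumerate}
\item If $n=2$, then either $x_1,x_2$ are Weierstrass points along $\cL$, or $\cL$ is Zariski dense in $\cG_2$.
\item If $n=3$, then $x_1,x_2,x_3$ are Weierstrass points along $\cL$.
\end{enumerate}
\end{prop}

\begin{proof}
By (M), Corollary \ref{cor:AS} and \eqref{eq:dimG}, the image of $\cL$ in $\cG$ is Zariski dense. So the Zariski closure $B$ of $\cL$ dominates $\cM$, and the monodromy group $G$ of $\wH$ on $B$ maps onto $\Sp(H)$. The kernel is a rational $\Sp(H)$-submodule of $\Hom(H,\bC^n/\bC)$. It therefore equals $\Hom(H,R)$ for a rational subspace $R\subset\bC^n/\bC$.

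If $R=\bC^n/\bC$, then the orbit of $\wU$ is open in the Grassmannian of $\wH$. Corollary \ref{cor:AS} gives
\[
\dim B\geq3+4(2g+n-5)=\dim\cG+4(n-1).
\]
By \eqref{eq:dimGn}, this forces $n=2$ and $B=\cG_2$.

Otherwise $R$ is annihilated by a non-zero divisor $\Delta=\sum a_ix_i$ of degree zero. The group $G$ acts through $\Sp(H)$ on the relative homology classes with boundary in $\bQ\Delta$, so this representation is semisimple. After replacing $\Delta$ by a multiple and $B$ by a finite \'etale covering of an open subset, we find a monodromy invariant integral class $\gamma$ with boundary $\Delta$. For every $N$, the functional $\frac1N\int_\gamma$ defines a holomorphic section of the relative Jacobian whose $N$-th multiple is $[\Delta]$. It is algebraic, being a section of a finite \'etale covering. The relative Jacobian has no constant part, so its group of sections is finitely generated by the Lang--N\'eron theorem. Hence $[\Delta]=0$. For $n=2$, Lemma \ref{lem:torsion} completes the proof of (1).

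Let $n=3$. On a fixed curve $C$, the triples of distinct points with $\sum a_ix_i\sim0$ form a set of dimension at most $1$. Indeed, if all $a_i$ are non-zero, the map $C^3\to JC$ has rank at least $2$ at such a triple, since three distinct points cannot have the same canonical image. If some $a_i$ is zero, the other two points range over a finite set, since the difference map has finite fibres off the diagonal. So none of the three projections of $\cL$ to $\cG_2$ is Zariski dense, and (2) follows from (1).
\end{proof}

\begin{thm}\label{thm:sing}
For every $g\geq3$ there is a number $d_0(g)\geq2$ such that statements (1)--(4) of Theorem \ref{intro:sing} hold.
\end{thm}

\begin{proof}
\emph{Step 1: Curves with $K(D)=0$.}\\
Let $V=f^*H^0(\Omega^1_A)$. We claim that $\delta(D)$ is bounded on the curves with any one of the following properties.
\begin{enumerate}[(a)]
\item The pencil $V$ has a base point, or a non-zero form in $V$ vanishes at two Weierstrass points.
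\item There are two distinct points, not both Weierstrass, whose images differ by torsion and at which a non-zero form in $V$ vanishes.
\item There are three distinct points, not all Weierstrass, whose images differ by torsion.
\item $\End(JC)\otimes\bQ\neq\bQ\times\bQ$.
\end{enumerate}
Suppose that curves $D_i$ with $\delta(D_i)\to\infty$ share one of these properties. By Lemma \ref{lem:Z} and Theorem \ref{thm:dense}, every infinite subsequence of the $Z(D_i)$ is Zariski dense in $\cG$. This excludes (a), which defines a proper closed subset of $\cG$ over $\bQ$.

In cases (b) and (c), let $\underline x$ be the points in question, and let $n=2$ or $3$ be their number. Choose a component $B$ of the closure of $\bigcup_i Z(D_i,\underline x)$ that contains these varieties for infinitely many $i$. Then $B$ dominates $\cG$, and the marked points are not all Weierstrass at its general point. By Lemma \ref{lem:foliated}, $B$ contains a leaf through a point at which $H$ is Hodge generic and the marked points are not all Weierstrass. For $n=3$ this contradicts Proposition \ref{prop:marked}. For $n=2$ it gives $B=\cG_2$. This is impossible, because on $B$ a non-zero form in $V$ vanishes at both marked points.

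For (d) we use the geometric Zilber--Pink theorem \cite[Thm 3.1]{BKU}. Since the adjoint Mumford--Tate group of $H$ over $\cM$ is simple, it implies the following. The positive-dimensional special subvarieties of $\cM$ whose codimension is smaller than that of their Mumford--Tate domain in the Siegel space $\mathfrak h_g$ are not Zariski dense. The image of $Z(D_i)$ in $\cM$ has codimension $2g-4$, which is the codimension of $\mathfrak h_2\times\mathfrak h_{g-2}$ in $\mathfrak h_g$. The additional endomorphisms spread out over this image. So its Mumford--Tate domain is a proper subdomain of $\mathfrak h_2\times\mathfrak h_{g-2}$, and it lies in one of these special subvarieties. This again contradicts density, and the claim is proved.

Now let $D$ have none of the four properties. The zeros of $df$ are the base points of $V$, so $f$ is an immersion. Two branches through a point are tangent precisely when a non-zero form in $V$ vanishes at both preimages. So (1) follows from the failure of (a) and (b). Statement (2) follows from the failure of (c). So does (3), on taking $x$ together with two Weierstrass points. Statement (4) is the failure of (d).

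\smallskip
\emph{Step 2: Curves with $K=K(D)\neq0$.}\\
If $\delta(D)$ is large, then so is $\delta(D')$, by Lemma \ref{lem:stab}(2). In particular $D'$ has genus between $3$ and $g$, and Step 1 applies to it. Since $D$ is the preimage of $D'$ under an \'etale map, (1) holds.

Let $p\in D$ have at least three branches. By (2) for $D'$, every $x\in f^{-1}(p)$ lies over a Weierstrass point of $C'$. So $\iota x$ is the translate of $x$ by some $a\in K$. With the normalisation $f\circ\iota=-f$ we get $a=-2p$, which does not depend on $x$. Suppose that $a\neq0$. Then $f(\iota x)\neq p$, so $f^{-1}(p)$ injects into $C/\iota=\bP^1$. Its image is fixed pointwise by the involution induced by $a$, which has only two fixed points. This is a contradiction. Hence $a=0$, and all points of $f^{-1}(p)$ are Weierstrass points.
\end{proof}

\begin{cor}\label{cor:systems}
Let $(A,L)$ be a very general $(1,d)$ polarised abelian surface, and suppose that all prime factors of $nd$ exceed $d_0(g)$. Then every hyperelliptic curve $D\in|nL|$ of genus $g$ has trivial stabiliser and satisfies (1)--(4). The corresponding rational curve on the Kummer K3 surface is nodal and transverse to the exceptional curves.
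\end{cor}

\begin{proof}
By \eqref{eq:delta}, $\delta(D)$ is a divisor of $n^2d$ greater than $1$, so $\delta(D)>d_0(g)$. The order of $K(D)$ divides the odd number $\frac12D^2$, so $K(D)=0$. Translate $D$ so that a Weierstrass point maps to $0$. By (3), the only branches through $A[2]$ are those at Weierstrass points. By (1), they are smooth with distinct tangents. After blowing up $A[2]$ they are therefore disjoint and transverse to the exceptional curves, and the same holds in the quotient by $-1$. Away from $A[2]$ the quotient map is \'etale, and $D$ is nodal by (2).
\end{proof}

\begin{rem}
By (1) and (3), the map $C\to\bP^1\times A$ is an embedding. For the curves in question, this is the smoothness required by the hypothesis $(\dagger)$ of \cite{BOPY}, which is stated there for primitive classes.
\end{rem}

\section{Klein coverings of arbitrary genus}\label{sec:klein}

It remains to construct Klein coverings. We use the density argument of Colombo and Pirola \cite{CP}, with a congruence condition modulo $2$ added. For surfaces isogenous to a product, hyperelliptic curves of unbounded genus were constructed by a different method in \cite{GL}.

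\begin{thm}\label{thm:klein}
Let $(A,L)$ be any $(1,d)$ polarised abelian surface with $4\mid d$, and let $h\geq2$. Let $K$ be the $2$-torsion subgroup of the kernel of the polarisation. Then $A$ contains hyperelliptic curves of genus $4h-3$ with stabiliser $K$, and their normalisations are dense in $\cH^{(4)}_{4h-3}$ in the Euclidean topology.
\end{thm}

\begin{proof}
The surface $A'=A/K$ has a polarisation of type $(1,d/4)$. The lattice $\Lambda=H^1(A',\ZZ)$, with the dual polarisation, has a symplectic basis $a_1,b_1,a_2,b_2$ with $\langle a_1,b_1\rangle=1$ and $\langle a_2,b_2\rangle=d/4$, such that $A\to A'$ is the covering defined by $a_1,b_1$ modulo $2$. Put $V_{A'}=H^0(\Omega^1_{A'})$.

Let $C_0\in\cM_{0,2h+2}$ be general, so that no curve near $C_0$ has a map of degree at least $2$ onto a curve of genus at least $2$. Trivialise the cohomology near $C_0$, and let $w_1,w_2,w_3$ be the first three Weierstrass points. The classes $w_1-w_2$ and $w_1-w_3$ in $JC_0[2]=H^1(C_0,\ZZ/2)$ have intersection number $1$. So there is an isometric embedding $v_0\colon\Lambda\to H^1(C_0,\ZZ)$ that sends $a_1,b_1$ to lifts of these classes.

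Choose a base point free pencil $V$ on $C_0$. Matching orthonormal bases, we obtain a real isometric embedding $v_\infty\colon\Lambda\otimes\bR\to H^1(C_0,\bR)$ with $v_\infty(V_{A'})=V$. The matrices $\gamma\in\Sp_{2h}(\bQ)$ with odd denominators and $\gamma\equiv1\pmod2$ are dense in $\Sp_{2h}(\bR)$, since they form a group that is dense in every root subgroup. So we can choose $v=\gamma v_0$ arbitrarily close to $v_\infty$.

The Lagrangian subspaces containing $V$ form a submanifold of the Lagrangian Grassmannian, with normal space $(V\circ F)^*$ at $F$. By \eqref{eq:pencil}, the map $V\circ F\to Q$ is an isomorphism, so the period map is transverse to this submanifold at $C_0$. By the implicit function theorem, there is a curve $C'$ close to $C_0$ on which the isotropic plane $v(V_{A'})$ is holomorphic. An odd multiple of $v$ is then a morphism of integral Hodge structures congruent to $v_0$ modulo $2$. It is induced by a map $f'\colon C'\to A'$. The image of $f'$ generates $A'$, so $f'$ is birational onto it by the choice of $C_0$.

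The curve $C=C'\times_{A'}A$ is the connected \'etale Klein covering defined by $w_1-w_2$ and $w_1-w_3$. It is the normalised fibre product described in Lemma \ref{lem:stab}(1), so it is hyperelliptic; see also \cite[Thm 4.7]{BO}. It has genus $4h-3$ and maps birationally onto a $K$-invariant curve in $A$. The stabiliser is exactly $K$, by Lemma \ref{lem:stab}. Density follows because $C_0$ was general.
\end{proof}

\begin{rem}
Take $A$ very general and $h\geq3$. The quotients of these curves by the subgroups of $K$ have stabilisers of order $4$, $2$ and $1$. Hence each locus $\cH_g^{(j)}$ of dimension greater than $3$ does contain infinitely many threefolds $T(D)$ with $\#K(D)=j$. In particular $\delta(D)$ is unbounded in every genus $g\geq3$.
\end{rem}

Two problems remain. The first is to bound $d_0(g)$ explicitly and to describe the curves of small reduced degree. The second is to decide whether Theorem \ref{intro:sing} holds on an abelian surface with $\End(A)=\ZZ$ defined over a number field, with a constant depending on $A$. There the curves no longer spread out to families, and our argument does not apply.

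\end{document}
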